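\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\def\CC{{\mathcal C}}
\def\GG{{\mathcal G}}
\def\SS{{\mathcal S}}
\def\Av{{\rm Av}}

\begin{document}
\title{The basis problem for generalised stacks and $(\CC,s)$-machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which of Atkinson's generalised stacks generate a finitely based permutation class. This answers in the negative a question of Vatter on machines that pop from any of the first $s$ positions of a restricted container. We then show that, for every $s\geq 2$, such a machine can generate an NP-complete class even though its container is defined by finitely many patterns.
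\end{abstract}

\maketitle

\section{Introduction}

The study of permutation classes began with the observation of Knuth \cite{Kn} that a stack, given the input $1,2,\ldots,n$, can output a permutation if and only if this permutation avoids the pattern $312$. Many other devices generate a permutation class, and one of the first questions about such a device is to describe the \emph{basis} of its class, that is, the set of minimal permutations that it cannot output. The basis need not be finite. Pratt \cite{Pr} showed that it is infinite for a double-ended queue and for two stacks in parallel.

Let $r,s\geq 1$. In \cite{At}, Atkinson introduced the \emph{$(r,s)$-stack}, in which an entry may be pushed into any of the top $r$ positions and popped from any of the top $s$ positions. For $r=s=1$, this is the ordinary stack. He obtained a finite basis when $r=1$, when $s=1$, and when $r=s=2$. To our knowledge, no other case has been decided.

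A different generalisation is due to Albert, Homberger, Pantone, Shar and Vatter \cite{AHPSV}. For a permutation class $\CC$, their \emph{$\CC$-machine} has a container whose content must belong to $\CC$ at all times, and from which only the leftmost entry can be popped. These machines satisfy a basis theorem: if $\CC$ has basis $B$, then the basis of the generated class is obtained by placing a new maximum in front of each element of $B$.

Vatter \cite{Va} has recently proposed a common generalisation, the \emph{$(\CC,s)$-machine}, which may pop any of the leftmost $s$ entries of its container. He asked \cite[Problem 5.13]{Va} whether these machines also satisfy a basis theorem and, in particular, whether the generated class $\GG(\CC,s)$ is finitely based whenever $\CC$ is. The purpose of this paper is to solve this problem.

We begin with generalised stacks. The $(r,s)$-stack is the $(\SS_r,s)$-machine for a class $\SS_r$ with $r!$ basis elements. We replace the runs of a machine by total orders on the entries of the output, and deduce that an $(r,s)$-stack fails to generate a permutation exactly when the permutation contains a configuration that we call a \emph{core}. The problem then becomes one about systems of segments on the real line, where we have to decide whether minimal cores have bounded size. It turns out that Atkinson's cases are the only ones in which they do:

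\medskip\noindent
{\bf Theorem 1.} {\em The class generated by the $(r,s)$-stack is finitely based if and only if $r=1$, or $s=1$, or $r=s=2$. In particular, for every $s\geq 2$, the class $\GG(\SS_3,s)$ has an infinite basis, although the basis of $\SS_3$ consists of six permutations of length $4$.}
\medskip

The infinite bases of Theorem \ref{thm1} are still tractable, since the criterion in terms of cores recognises their elements in polynomial time. One could therefore hope for a weaker basis theorem, giving an efficient description of a possibly infinite basis for every $(\CC,s)$-machine. The last section of the paper is devoted to this possibility. We construct a block of output that the container can hold in two essentially different ways, and use it to encode the colouring problem for permutations of Jel\'inek, Opler and Valtr \cite{JOV}. This leads to our second result:

\medskip\noindent
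{\bf Theorem 2.} {\em Let $s\geq 2$. There exists a class $\CC$, defined by $s$ forbidden patterns, such that membership in $\GG(\CC,s)$ is {\rm NP}-complete. Unless ${\rm NP}={\rm coNP}$, the elements of the basis of $\GG(\CC,s)$ cannot be recognised in polynomial time.}
\medskip

The infinite bases of Theorem \ref{thm1} come from a circular dependence. A few long segments are needed to sustain a chain of short ones, and the last link of the chain is needed to sustain the long segments. The chain can be as long as we like, and removing any one of its links destroys every core.

\section{Patterns, inflations and cores}

This section collects the combinatorial notions on which the two proofs rest.

\subsection{Permutation classes}
We write a permutation $\pi$ of length $n$ as the sequence $\pi(1)\ldots\pi(n)$ of its \emph{entries}. The \emph{pattern} of a sequence of distinct real numbers is the permutation whose entries are in the same relative order. An \emph{occurrence} of $\beta$ in $\pi$ is a subsequence of $\pi$ with pattern $\beta$. We say that $\pi$ \emph{contains} $\beta$ if there is such an occurrence, and that $\pi$ \emph{avoids} $\beta$ otherwise.

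A \emph{class} is a non-empty set $\CC$ of permutations that is closed under containment. We say that a sequence belongs to $\CC$ when its pattern does. For a set $B$ of permutations, we denote by $\Av(B)$ the set of permutations avoiding every element of $B$. The \emph{basis} of $\CC$ is the set $B$ of minimal permutations outside $\CC$, and we have $\CC=\Av(B)$. We write $1\ominus\beta$ for the permutation obtained by placing a new maximum in front of $\beta$.

\subsection{Inflations and simple permutations}
An \emph{interval} of a permutation is a set of entries that are consecutive both in position and in value. A permutation of length at least $4$ is \emph{simple} if each of its intervals has at most one entry or is the whole permutation. For example, $2413$ is simple.

Let $\tau$ be a permutation of length $m$, and let $\gamma_1,\ldots,\gamma_m$ be non-empty permutations. The \emph{inflation} $\tau[\gamma_1,\ldots,\gamma_m]$ is obtained by replacing each entry $\tau(i)$ with an interval of pattern $\gamma_i$. These intervals are the \emph{blocks} of the inflation. When all the $\gamma_i$ are equal to $\gamma$, we write $\tau[\gamma]$. The next two lemmas are standard.

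\begin{lem}\label{blocks}
Let $\rho$ be a simple permutation.
\begin{enumerate}
\item An occurrence of $\rho$ in an inflation either lies in one block or has at most one entry in each block. \smallbreak
\item Let $\delta$ be an inflation of a permutation $\rho'$ by increasing blocks, where $\rho'$ has the same length as $\rho$. If $\rho$ occurs in $\delta$, then $\rho=\rho'$, and every occurrence has exactly one entry in each block.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of an occurrence that lie in a given block form an interval of $\rho$, whence (1). In (2), an occurrence cannot lie in one block, because $\rho$ is not increasing. It thus has at most one entry in each block, and there are as many blocks as entries.
\end{proof}

\begin{lem}\label{extension}
Let $\lambda$ be a simple permutation of length $\ell$, and let $u\in\{1,\ldots,\ell-1\}\setminus\{\lambda(\ell)-1,\lambda(\ell)\}$. Then the pattern of the sequence $\lambda(1),\ldots,\lambda(\ell),u+\frac12$ is simple.
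\end{lem}

\begin{proof}
An interval of the new permutation meets $\lambda$ in an interval of $\lambda$. So a proper interval with at least two entries is either $\lambda$ itself or consists of the last two entries. The first case is excluded because $1<u+\frac12<\ell$. The second is excluded because $u$ or $u+1$ lies strictly between $\lambda(\ell)$ and $u+\frac12$.
\end{proof}

\subsection{Systems of segments}
A \emph{system} is a finite set of segments $[x,y]\subset\mathbb{R}$, with $x<y$, whose endpoints are all distinct. For a system $K$ and $e\in K$, we denote by $L_K(e)$ the number of other segments of $K$ containing the left end of $e$, and by $R_K(e)$ the number of other segments of $K$ containing the right end of $e$.

\begin{defn}\label{segcore}
An \emph{$(r,s)$-core} of a system $I$ is a non-empty subset $K\subseteq I$ such that
$$L_K(e)\geq r \quad\text{or}\quad R_K(e)\geq s \qquad\text{for every } e\in K.$$
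\end{defn}

\begin{exmp}\label{ex1}
The system $\{[1,5],[2,8],[3,9],[6,10]\}$ is a $(2,2)$-core. The first two segments have their right ends in two other segments, and the last two have their left ends in two other segments.
\end{exmp}

\begin{rem}\label{reflection}
The reflection $x\mapsto -x$ exchanges $(r,s)$-cores and $(s,r)$-cores.
\end{rem}

\section{The $(\CC,s)$-machines}

\subsection{The class $\GG(\CC,s)$}
Let $\CC$ be a class and let $s\geq1$. The \emph{$(\CC,s)$-machine} \cite{AHPSV,Va} reads the input $1,2,\ldots,n$ in this order. It has a \emph{container}, which holds a sequence and is initially empty. The following operations are allowed:
\begin{itemize}
\item a \emph{push} inserts the next input entry anywhere in the container, provided that the resulting sequence belongs to $\CC$; \smallbreak
\item a \emph{bypass} appends the next input entry directly to the output; \smallbreak
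\item a \emph{pop} removes one of the leftmost $s$ entries of the container and appends it to the output.
\end{itemize}
We denote by $\GG(\CC,s)$ the set of all permutations, of all lengths, that the machine can output.

\subsection{Runs and total orders}
Let $\pi$ be a permutation. For an entry $c$ of $\pi$, we set
$$D(c):=\{\,a \mid a<c \text{ and } a \text{ comes after } c \text{ in } \pi\,\}.$$
In any run with output $\pi$, all the elements of $D(c)$ are in the container just after $c$ is output, since they have been read and have not yet been output.

\begin{defn}
Two distinct entries $a$ and $e$ of $\pi$ are \emph{neighbours} if $a,e\in D(c)$ for some entry $c$. In this case, $a$ is a \emph{smaller neighbour} of $e$ if $a<e$, and a \emph{later neighbour} of $e$ if $a$ comes after $e$ in $\pi$.
\end{defn}

\begin{prop}\label{order}
We have $\pi\in\GG(\CC,s)$ if and only if there exists a total order $\prec$ on the entries of $\pi$ such that
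\begin{itemize}
\item[(a)] for every entry $c$, the set $D(c)$, listed according to $\prec$, belongs to $\CC$; \smallbreak
\item[(b)] every entry $e$ has fewer than $s$ later neighbours $a$ with $a\prec e$.
\end{itemize}
\end{prop}

\begin{proof}
Consider a run with output $\pi$. We maintain a list of all entries read so far, in which the content of the container appears as a subsequence. A pushed entry is inserted at a place compatible with its position in the container, a bypassed entry is inserted anywhere, and nothing is ever deleted. The final list defines a total order $\prec$ that agrees at all times with the left-to-right order of the container. Since $D(c)$ is at some moment a subset of the container, (a) holds. Now let $a$ be a later neighbour of $e$, say $a,e\in D(c)$. Both entries are in the container just after $c$ is output. Hence $e$ leaves by a pop, and $a$ is still present at that moment. This yields (b).

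Conversely, suppose that $\prec$ satisfies (a) and (b). We output the entries $c$ of $\pi$ in turn, keeping the container sorted according to $\prec$. If $c$ has not been read, we push all unread entries smaller than $c$, and then bypass $c$. After these pushes the container holds exactly $D(c)$, so they are all allowed by (a). If $c$ has been read, then it is in the container. The container is then a subset of $D(c')$, where $c'$ is the last entry bypassed, so all its other entries are later neighbours of $c$. By (b), we can pop $c$.
\end{proof}

Entries that are neighbours in a subsequence of $\pi$ are also neighbours in $\pi$. So conditions (a) and (b) pass to subsequences. If $\CC$ is finitely based, they can be checked in polynomial time for a given order. We obtain:

\begin{cor}\label{inNP}
The set $\GG(\CC,s)$ is a class. If $\CC$ is finitely based, then membership in $\GG(\CC,s)$ is in {\rm NP}.
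\end{cor}

\begin{rem}
For $s=1$, condition (b) says that $\prec$ lists each $D(c)$ in the order of $\pi$. Thus $\GG(\Av(B),1)=\Av(\{1\ominus\beta\mid\beta\in B\})$, which is the basis theorem of \cite{AHPSV}.
\end{rem}

\section{Generalised stacks and their bases}

In this section we apply Proposition \ref{order} to the $(r,s)$-stack. We first relate the length of the basis elements to the size of the cores of systems, and then study these cores.

\subsection{The cores of a permutation}
Let $\SS_r$ be the class of permutations in which every entry has fewer than $r$ smaller entries to its left. Its basis consists of the $r!$ permutations of length $r+1$ that end with their maximum. A new maximum can be inserted into an element of $\SS_r$ precisely in the first $r$ positions. Moreover, a bypass has the same effect as a push into the first position followed by a pop. Hence the $(\SS_r,s)$-machine generates the same permutations as the $(r,s)$-stack, whose top is the left end of the container. We set
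$$\GG_{r,s}:=\GG(\SS_r,s).$$
The permutations that the $(r,s)$-stack can \emph{sort}, which are those considered in \cite{At}, are the inverses of the elements of $\GG_{r,s}$. So the two classes are finitely based for the same pairs $(r,s)$.

\begin{lem}\label{witness}
Let $e$ be an entry of $\pi$ that has a neighbour, and let $c(e)$ be the first entry of $\pi$ that is larger than $e$. Then $D(c(e))$ contains $e$ and all its smaller neighbours.
\end{lem}

\begin{proof}
If $e\in D(c)$, then $c>e$, so $c(e)$ is equal to $c$ or comes before $c$. Hence every $a\in D(c)$ with $a\leq e$ belongs to $D(c(e))$.
\end{proof}

\begin{defn}
An \emph{$(r,s)$-core} of a permutation is a non-empty set $K$ of entries such that every $e\in K$ has at least $r$ smaller neighbours in $K$ or at least $s$ later neighbours in $K$.
\end{defn}

From now on, we simply speak of cores when $r$ and $s$ are understood. The proof of the following criterion is the usual peeling argument for degenerate graphs (cf.~\cite{LiWh}).

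\begin{prop}\label{criterion}
We have $\pi\in\GG_{r,s}$ if and only if $\pi$ has no core.
\end{prop}

\begin{proof}
By Lemma \ref{witness}, condition (a) of Proposition \ref{order} for $\CC=\SS_r$ is equivalent to the following:
\begin{itemize}
\item[(a$'$)] every entry $e$ has fewer than $r$ smaller neighbours $a$ with $a\prec e$.
\end{itemize}
If $\prec$ satisfies (a$'$) and (b), and $K$ is a non-empty set of entries, then the $\prec$-largest element of $K$ shows that $K$ is not a core.

Conversely, assume that $\pi$ has no core, and start with the set $K$ of all entries. Some $e\in K$ has fewer than $r$ smaller neighbours and fewer than $s$ later neighbours in $K$. We declare $e$ to be the $\prec$-largest element of $K$, remove it from $K$, and repeat. The resulting order satisfies (a$'$) and (b).
\end{proof}

The removal procedure above empties $K$ if $\pi\in\GG_{r,s}$, and stops at a core otherwise. Applying it to $\pi$ and to the patterns obtained by deleting one entry of $\pi$, we get:

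\begin{cor}
The elements of $\GG_{r,s}$, and those of its basis, can be recognised in polynomial time.
\end{cor}

\subsection{From permutations to segments}
We now record the period that each entry spends in the container, a device that goes back to Even and Itai \cite{EvIt}. Consider a complete sequence of pushes, bypasses and pops, with no restriction on the content of the container or on the entry popped. We call it \emph{tight} if no push is immediately followed by a pop. We attach to each pushed entry the segment $[i,j]$, where it is pushed by the $i$-th operation and popped by the $j$-th. These segments form the \emph{system of the sequence}.

\begin{lem}\label{transfer}
Let $\pi$ be the output of a tight sequence, and let $I$ be its system. Then the cores of $\pi$ are the sets of entries corresponding to the cores of $I$. Moreover, every permutation is the output of a tight sequence, and every system is the system of a tight sequence, up to an increasing change of endpoints.
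\end{lem}

\begin{proof}
Two neighbours are in the container at the same moment, so they are both pushed and their segments meet. In particular, a bypassed entry has no neighbour and lies in no core. Conversely, if two segments meet, then both entries are in the container just after the second one is pushed. By tightness, they stay there until the next bypass. If $c$ is the entry bypassed, then the container holds exactly $D(c)$, so the two entries are neighbours. Entries are pushed in increasing order and popped in the order of $\pi$. Therefore, $a$ is a smaller (respectively later) neighbour of $e$ if and only if the segment of $a$ contains the left (respectively right) end of the segment of $e$. This proves the first assertion.

The sequence of operations in the second half of the proof of Proposition \ref{order} is tight, and it can be performed for any $\pi$ once the restrictions are dropped. Finally, given a system, we scan its endpoints from left to right. At a left end we perform a push followed by a bypass, and at a right end we pop the corresponding entry. This sequence is tight and has the required system.
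\end{proof}

\begin{exmp}
Push $1,2,3$, bypass $4$, pop $1$, push $5$, bypass $6$, and pop $2,3,5$. The system of this sequence is the one of Example \ref{ex1}. So $\{1,2,3,5\}$ is a $(2,2)$-core of $416235$, and $416235\notin\GG_{2,2}$.
\end{exmp}

\begin{prop}\label{size}
Let $k\geq1$.
\begin{enumerate}
\item If every system with a core has a core of at most $k$ segments, then every basis element of $\GG_{r,s}$ has length at most $2k$. \smallbreak
\item If some system has a core, and all its cores have at least $k$ segments, then $\GG_{r,s}$ has a basis element of length at least $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\pi$ be a basis element. By Proposition \ref{criterion} and Lemma \ref{transfer}, it has a core $K$ with $|K|\leq k$. Consider the subsequence formed by the entries $e$ and $c(e)$, for $e\in K$. By Lemma \ref{witness}, two elements of $K$ that are neighbours in $\pi$ remain neighbours in this subsequence. So the subsequence has a core, and it is the whole of $\pi$ by minimality.

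(2) By Lemma \ref{transfer}, there is a permutation $\pi$ that has a core, and whose cores all have at least $k$ entries. Since $\pi\notin\GG_{r,s}$, it contains an occurrence of a basis element $\beta$. This occurrence has a core, which is also a core of $\pi$. Hence $\beta$ has length at least $k$.
\end{proof}

\subsection{Small cores}
The next lemma gives a short proof of the finiteness results of \cite{At}.

\begin{lem}\label{small}
Every $(1,s)$-core contains a $(1,s)$-core of $s+1$ segments. Every $(2,2)$-core contains a $(2,2)$-core of $4$ segments.
\end{lem}

\begin{proof}
Let $K$ be a $(1,s)$-core, and let $e$ be the segment of $K$ that begins first. We have $L_K(e)=0$, so the right end of $e$ lies in $s$ other segments. Their left ends lie in $e$, so together with $e$ they form a core.

Now let $K$ be a $(2,2)$-core. We call a segment of $K$ \emph{maximal} if it is contained in no other. The segment that begins first is maximal and satisfies $R_K\geq 2$. Among all maximal segments with $R_K\geq2$, let $b$ be the one that ends last. Among the other segments containing the right end of $b$, let $g$ be the one that begins first, and let $g'$ be another one. Since $b$ is maximal, both $g$ and $g'$ begin inside $b$. The segment $g$ is maximal by its definition, and it ends after $b$. Hence $R_K(g)\leq1$, and so the left end of $g$ lies in a segment $h\notin\{b,g\}$. As $h$ begins before $g$, it does not contain the right end of $b$. Thus the right end of $h$ lies in both $b$ and $g$. The left end of $g'$ also lies in both $b$ and $g$. We conclude that $\{b,g,g',h\}$ is a core.
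\end{proof}

\subsection{Large cores}
Assume that $2\leq r\leq s$ and $s\geq3$. We set
$$t:=\begin{cases} r-1 &\text{if } r<s,\\ r-2 &\text{if } r=s.\end{cases}$$
In both cases, we have
\begin{equation}\label{ineq}
1\leq t<r\leq t+2\leq s.
\end{equation}
We say that a family of segments is \emph{nested} if it is totally ordered by inclusion. For $n\geq2$, let $I_n$ be a system consisting of the following segments:
\begin{itemize}
\item $h_i=[10i,\,10i+15]$, for $0\leq i\leq n$; \smallbreak
\item $d_i=[10i-1,\,10i+1]$, for $1\leq i\leq n$, these being included only when $r=s$; \smallbreak
\item a nested family $P$ of $s-t-1$ segments, with left ends in $(14,15)$ and right ends in $(15,16)$; \smallbreak
\item a nested family $T$ of $t$ segments, with left ends in $(-2,-1)$ and right ends in $(10n+8,10n+9)$; \smallbreak
\item $q=[10n+6,\,10n+10]$; \smallbreak
\item a nested family $Q$ of $s-1$ segments, with left ends in $(10n+7,10n+8)$ and right ends in $(10n+11,10n+12)$.
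\end{itemize}
The table below lists all the other segments that contain each endpoint. For a member of $P$, $T$ or $Q$, one must add the larger members of its own family to both columns. When $r<s$, the segments $d_i$ are to be ignored.
\begin{equation}\label{table}
\begin{array}{l|l|l}
\text{segment} & \text{left end lies in} & \text{right end lies in}\\ \hline
h_0 & T & T,\ h_1,\ P\\
h_i\ \ (1\leq i<n) & T,\ h_{i-1},\ d_i & T,\ h_{i+1}\\
h_n & T,\ h_{n-1},\ d_n & \text{none}\\
d_i & T,\ h_{i-1} & T,\ h_{i-1},\ h_i\\
\text{member of } P & T,\ h_0,\ h_1 & T,\ h_1\\
\text{member of } T & \text{none} & h_n,\ q,\ Q\\
q & T,\ h_n & h_n,\ Q\\
\text{member of } Q & T,\ h_n,\ q & h_n
\end{array}
\end{equation}

\begin{prop}\label{large}
The system $I_n$ is a core, and every core of $I_n$ contains $h_0,h_1,\ldots,h_n$.
\end{prop}

\begin{proof}
We read the first assertion from (\ref{table}). The right ends of $h_0$, of $q$ and of the members of $T$ lie in at least $s$ other segments. If $r=s$, then the right end of $d_i$ lies in $t+2=s$ other segments. For $i\geq 1$, the left end of $h_i$ lies in $t+1=r$ other segments if $r<s$, and in $t+2=r$ other segments if $r=s$. The left ends of the members of $P$ and $Q$ lie in at least $t+2\geq r$ other segments. So $I_n$ is a core.

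Now let $K$ be any core of $I_n$. We first show that, for $1\leq i\leq n$,
\begin{equation}\label{chain}
h_{i-1}\notin K \quad\Longrightarrow\quad d_i\notin K \ \text{ and }\ h_i\notin K.
\end{equation}
Assume that $h_{i-1}\notin K$. If $d_i$ were in $K$, then (\ref{table}) and (\ref{ineq}) would give $L_K(d_i)\leq t<r$ and $R_K(d_i)\leq t+1<s$. So $d_i\notin K$. If $h_i$ were in $K$, it would then satisfy the same two inequalities. This proves (\ref{chain}).

Suppose that some $h_i$ is not in $K$. By (\ref{chain}), we have $h_n\notin K$. We exclude the remaining segments in turn.
\begin{itemize}
\item If $q\in K$, then $L_K(q)\leq t<r$ and $R_K(q)\leq s-1$. Hence $q\notin K$. \smallbreak
\item If $K$ meets $T$, then the largest member $e$ of $K\cap T$ has $L_K(e)=0$ and $R_K(e)\leq s-1$. Hence $K\cap T=\emptyset$. \smallbreak
\item If $h_0\in K$, then $L_K(h_0)=0$ and $R_K(h_0)\leq s-t<s$. Hence $h_0\notin K$ and, by (\ref{chain}), no $h_i$ or $d_i$ is in $K$.
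\end{itemize}
We are left with $K\subseteq P\cup Q$. A member $e$ of $K$ that is maximal for inclusion then has $L_K(e)=R_K(e)=0$, which is a contradiction.
\end{proof}

We can now determine the finitely based generalised stacks.

\begin{thm}\label{thm1}
The class $\GG_{r,s}$ is finitely based if and only if $r=1$, or $s=1$, or $r=s=2$.
\end{thm}

\begin{proof}
In the three cases listed, the basis is finite by Lemma \ref{small}, Remark \ref{reflection} and Proposition \ref{size}(1). In all other cases, we have $\min(r,s)\geq2$ and $\max(r,s)\geq3$. For every $n\geq2$, Proposition \ref{large}, together with Remark \ref{reflection} if $r>s$, provides a system that has a core and whose cores all have more than $n$ segments. By Proposition \ref{size}(2), the basis has elements of unbounded length.
\end{proof}

\section{A machine with an NP-complete class}

Throughout this section, we fix $s\geq2$. We call a permutation \emph{$2$-colourable} if its entries can be given the colours $1$ and $2$ in such a way that no occurrence of $2413$ is monochromatic. We will use the theorem of Jel\'inek, Opler and Valtr \cite{JOV} that \emph{it is {\rm NP}-complete to decide whether a given permutation is $2$-colourable}.

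\subsection{Steady entries}
Suppose that the container holds a sequence $\sigma$ and is emptied by pops alone, producing a sequence $\omega$. We say that an entry is \emph{steady} if all entries popped before it lie to its left in $\sigma$. The steady entries appear in the same order in $\sigma$ and in $\omega$.

\begin{lem}\label{steady}
Among any $s$ consecutive entries of $\omega$, at least one is steady.
\end{lem}

\begin{proof}
The first entry of $\omega$ is steady, so we may assume that some entries are popped before the $s$ given ones. Among these earlier entries, let $e$ be the rightmost in $\sigma$. When $e$ was popped, at most $s-1$ entries of the container were to its left. So one of the $s$ given entries lies to the right of $e$. The first such entry to be popped is steady, since every entry popped before it is equal to $e$ or lies to the left of $e$.
\end{proof}

\subsection{The class $\CC$}
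Set $\nu:=2413[2413]$, a permutation of length $16$. In any colouring of $\nu$, either every block has an entry of colour $1$, or some block is entirely of colour $2$. So $\nu$ is not $2$-colourable.

We fix a simple permutation $\lambda$, of length $\ell\geq s+3$, that contains $\nu$. Such a permutation exists: as $\ell\to\infty$, the proportion of simple permutations of length $\ell$ tends to $e^{-2}$ \cite{AAK}, while the proportion of those avoiding $\nu$ is at most $(1-1/16!)^{\lfloor\ell/16\rfloor}$. We choose distinct integers
$$u_1,\ldots,u_s\in\{1,\ldots,\ell-1\}\setminus\{\lambda(\ell)-1,\lambda(\ell)\},$$
and we set $a_j:=u_j+\frac12$. Let $\rho_j$ be the pattern of $\lambda(1),\ldots,\lambda(\ell),a_j$. The permutations $\rho_1,\ldots,\rho_s$ are distinct, they have the same length, and they contain $\nu$. By Lemma \ref{extension}, they are simple. We define
\begin{equation}\label{defC}
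\CC:=\Av\big(\{\,2413[\rho_1],\ 2413[\rho_2]\,\}\cup\{\,\rho_j\mid 3\leq j\leq s\,\}\big).
\end{equation}

\subsection{A block with two arrangements}
For $1\leq u\leq\ell$, let $X_u$ be an increasing sequence of $s$ real numbers in $[u,u+\frac12)$. We consider the concatenation
$$\gamma:=X_{\lambda(1)}\,X_{\lambda(2)}\ldots X_{\lambda(\ell)}\ a_1\,a_2\ldots a_s.$$
For $j\in\{1,2\}$, let $\gamma_j$ be the rearrangement of $\gamma$ obtained by moving each $a_i$ with $i\neq j$ to the position immediately after $X_{u_i}$. We identify these sequences with their patterns. The sequence $X_{u_i}a_i$ is increasing, and it is an interval of $\gamma_j$ for $i\neq j$. Therefore, $\gamma_j$ is an inflation of $\rho_j$ by increasing blocks.

\begin{lem}\label{release}
Let $j\in\{1,2\}$. If the content of the container begins with $\gamma_j$, then these entries can be popped in the order $\gamma$.
\end{lem}

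\begin{proof}
We first pop the entries of $X_{\lambda(1)},\ldots,X_{\lambda(\ell)}$ from left to right. Each time, the entries to the left of the popped one are among the $s-1$ entries $a_i$ with $i\neq j$. After this, $a_1,\ldots,a_s$ are the leftmost $s$ entries of the container, and they can be popped in any order.
\end{proof}

\begin{prop}\label{reduction}
A permutation $\tau$ is $2$-colourable if and only if $1\ominus\tau[\gamma]\in\GG(\CC,s)$.
\end{prop}

\begin{proof}
First suppose that the machine outputs $1\ominus\tau[\gamma]$. The first entry of this permutation is the last entry of the input. Just after it is output, the container holds all the other entries, as a sequence $\sigma\in\CC$, and only pops remain to be performed. We apply Lemma \ref{steady} with $\omega=\tau[\gamma]$. In each block of $\tau[\gamma]$, we find a steady entry in every $X_u$, and a steady entry $a_j$ for some $j$. These $\ell+1$ entries form an occurrence of $\rho_j$ in $\tau[\gamma]$, and hence in $\sigma$. By (\ref{defC}), we have $j\in\{1,2\}$. We give the colour $j$ to the corresponding entry of $\tau$. If some occurrence of $2413$ in $\tau$ were entirely of colour $j$, then the steady entries chosen in its four blocks would form an occurrence of $2413[\rho_j]$ in $\sigma$. This is impossible, so $\tau$ is $2$-colourable.

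Conversely, suppose that $\tau$ has length $m$, and that giving the colour $j_k$ to $\tau(k)$ leaves no monochromatic occurrence of $2413$. We set
$$\sigma:=\tau[\gamma_{j_1},\ldots,\gamma_{j_m}],$$
and we claim that $\sigma\in\CC$. Being $2$-colourable, $\tau$ avoids $\nu$, and so it avoids every $\rho_j$. By Lemma \ref{blocks}(1), an occurrence of $\rho_j$ in $\sigma$ lies in a single block $\gamma_{j_k}$. By Lemma \ref{blocks}(2), we then have $j_k=j$. In particular, $\sigma$ avoids $\rho_j$ for $j\geq3$.

Assume that $\sigma$ contains $2413[\rho_j]$ for some $j\in\{1,2\}$. Each of the four occurrences of $\rho_j$ involved lies in a block of colour $j$. Choosing one entry from each of them, we obtain an occurrence of $2413$. By Lemma \ref{blocks}(1), the four blocks are either all distinct or all equal. In the first case, $\tau$ has a monochromatic occurrence of $2413$. In the second case, $\gamma_j$ contains two occurrences of $\rho_j$, one of which lies entirely to the left of the other. But, by Lemma \ref{blocks}(2), both occurrences meet the first and the last of the increasing blocks of $\gamma_j$. So both cases are impossible, and the claim is proved.

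Since $\CC$ is a class, we can push all input entries but the last one so as to form $\sigma$. We then bypass the last entry, and empty the container block by block using Lemma \ref{release}. The output is $1\ominus\tau[\gamma]$.
\end{proof}

Our second theorem follows.

\begin{thm}\label{thm2}
Let $s\geq2$, and let $\CC$ be the class defined in $(\ref{defC})$. Membership in $\GG(\CC,s)$ is {\rm NP}-complete. If the elements of the basis of $\GG(\CC,s)$ can be recognised in polynomial time, then ${\rm NP}={\rm coNP}$.
\end{thm}

\begin{proof}
Membership is in NP by Corollary \ref{inNP}. The permutation $\gamma$ depends only on $s$, so the map $\tau\mapsto1\ominus\tau[\gamma]$ is computable in polynomial time. By Proposition \ref{reduction} and the theorem of \cite{JOV}, membership is NP-hard.

A permutation lies outside $\GG(\CC,s)$ if and only if one of its subsequences has its pattern in the basis. If the basis can be recognised in polynomial time, then such a subsequence certifies non-membership. An NP-complete problem then belongs to coNP, whence ${\rm NP}={\rm coNP}$.
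\end{proof}

\begin{rem}
None of the forbidden patterns defining $\SS_r$ or the class in (\ref{defC}) begins with its maximum. In these machines, a bypass can therefore be replaced by a push into the first position followed by a pop. So Theorems \ref{thm1} and \ref{thm2} also hold for machines without the bypass operation.
\end{rem}

\end{document}
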